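\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\children}{\mathrm{children}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\name}{\mathit{name}}
\newcommand{\Sort}{\textsc{Sort}}
\newcommand{\Rank}{\mathsf{Rank}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Done}{\mathsf{Done}}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{I/O efficient bisimulation partitioning of directed acyclic graphs with a single priority queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a simpler proof of a theorem of Hellings, Fletcher and Haverkort: the bisimilarity classes of a topologically ordered, labeled directed acyclic graph with nodes $N$ and edges $E$ can be found deterministically in $O(\Sort(|N|+|E|))$ IOs in the worst case. The original proof reorders and renumbers the graph, and then relies on external-memory string sorting to compare records of unbounded length.

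We need none of these steps. Our algorithm passes constant-size messages through one priority queue, and the cost of that queue is the only result the proof cites. The algorithm is correct because a set is the union of the pairs into which it is cut. It is efficient because it sends at most $7|N|+9|E|$ messages.
\end{abstract}

\section{Introduction}

Hierarchical data, such as XML documents, taxonomies and provenance records, often takes the form of a directed acyclic graph (DAG). A standard way to index such data is to merge nodes that are \emph{bisimilar}, that is, nodes that carry the same label and whose children match up to bisimilarity~\cite{MS}. In main memory the classes of bisimilar nodes can be found by partition refinement~\cite{PT,DPP}. On disk, the random accesses made by refinement are too expensive.

Hellings, Fletcher and Haverkort~\cite[Theorem~1]{HFH} showed that, for a topologically ordered DAG, the problem takes only $O(\Sort(|N|+|E|))$ IOs. They compute the rank (height) of every node, sort the nodes by rank and label, and renumber the nodes and both ends of every edge. They then visit the groups of equal rank and label. For each node of a group they build a variable-length record, which holds the sorted classes of its children and the list of its parents. These records are compared using the string sorting algorithm of Arge, Ferragina, Grossi and Vitter~\cite{AFGV}. We know of no simpler proof in the literature. Luo et al.~\cite{Luo} treat bisimilarity up to depth $k$ in arbitrary graphs, but pay a factor $k$. Arge's reduction of binary decision diagrams~\cite{ArgeBDD}, simplified by S{\o}lvsten et al.~\cite{Adiar}, meets the sorting bound, but there the levels are given and each internal node has just two, ordered, children.

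Here we prove the same theorem without string sorting, variable-length records, renumbering, or any sorting routine besides the priority queue that~\cite{HFH} already uses. Several ingredients are borrowed. From~\cite{HFH} we keep the plan of computing ranks by time-forward processing~\cite{Chiang} and then naming the classes rank by rank; the use of rank for bisimulation goes back to~\cite{DPP}. Naming a long object by repeatedly naming pairs is the idea of Karp, Miller and Rosenberg~\cite{KMR}, and forms of it also occur in work on external string sorting~\cite{AFGV,FPP}. Our contribution is to apply the pairing directly to \emph{sets}, so that no positions have to be remembered, and to make its rounds part of the time-forward schedule. The queue then does all the sorting, grouping and routing, and the IO analysis becomes a count of messages.

Section~\ref{sec:prelim} fixes the definitions and the model. Section~\ref{sec:main} contains the algorithm and the proof, and Section~\ref{sec:end} notes two consequences.

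\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and bisimilarity}

Let $G=\langle N,E,l\rangle$ be a DAG in which each node $v$ has a label $l(v)$. If $(v,c)\in E$, then $c$ is a \emph{child} of $v$ and $v$ is a \emph{parent} of $c$. We put $\rank(v)=0$ if $v$ has no children; otherwise $\rank(v)$ is one more than the largest rank of a child.

\begin{definition}\label{def:bisim}
Nodes $u$ and $v$ are \emph{bisimilar}, written $u\approx v$, if $l(u)=l(v)$ and every child of either node is bisimilar to some child of the other.
\end{definition}

This recursion is well founded, since children have smaller rank than their parents. The input is given as in~\cite{HFH}. The nodes are numbered in reverse topological order, so that children come before parents. One file lists the nodes and their labels in this order, and another lists the edges ordered by child.

\subsection{Analysis of external-memory algorithms}

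We use the model of Aggarwal and Vitter~\cite{AV}. Main memory holds $M$ units of data, and one IO moves a block of $B$ units to or from disk. As usual, $M/B$ is at least a suitable constant, and a label or a node number occupies $O(1)$ units. We write
\[
\Sort(n)=\lceil n/B\rceil\cdot\max\{1,\log_{M/B}(n/B)\}.
\]
Scanning $n$ units takes $O(\Sort(n))$ IOs, and $\Sort(O(n))=O(\Sort(n))$. We use one published result.

\begin{fact}[Arge~\cite{Arge}]\label{fact:pq}
There is a deterministic priority queue for constant-size records from a totally ordered set that, starting empty, performs any sequence of $k$ insertions and extractions of the minimum in $O(\Sort(k))$ IOs in total.
\end{fact}

Equal records can be told apart by serial numbers, and the minimum can be inspected by extracting and reinserting it.

\section{Bisimulation Partitioning}\label{sec:main}

\subsection{Outline of the approach}

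We want to give each node $v$ a number $\name(v)$ that identifies the set
\begin{equation}\label{eq:S0}
S_0(v)=\{l(v)\}\cup\{\name(c): c\in\children(v)\}.
\end{equation}
Labels and numbers are both called \emph{tokens}. A tag keeps the two kinds distinct, and we fix a total order on tokens.

The set $S_0(v)$ may be large, so we shrink it in rounds. In one round we cut the sorted set into consecutive pairs, pairing a leftover token with itself, and replace each pair by a number that identifies it. The round that produces a single number is the last, and that number is the name. For example, the rounds might run
\[
\{\mathtt a,3\mid 5,8\mid 9\}\;\longrightarrow\;\{12,14\mid 17\}\;\longrightarrow\;\{20,22\}\;\longrightarrow\;\{25\}.
\]
Nodes of the same rank go through their rounds together, so that they obtain the same number for the same pair.

\subsection{Time-forward processing}\label{sec:tfp}

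A \emph{message} consists of an \emph{address} and a \emph{content}. To \emph{send} it is to insert it into the priority queue, which is ordered by address and then by content. To \emph{open} the smallest address is to extract its messages one at a time. We only ever send to addresses larger than the one that is open. Hence each address is opened at most once, after all its messages have been sent, and their contents come out in sorted order.

Addresses are tuples, compared lexicographically. There are four kinds:
\begin{align*}
\Rank(v)&=(-1,\,0,\,v), & \Set(r,i,v)&=(r,\,2i,\,v),\\
\Pair(r,i,x,y)&=(r,\,2i+1,\,x,\,y), & \Done(r,v)&=(r,\,\infty,\,v).
\end{align*}
Here $v$ is a node, $r\ge0$ is a rank, $i\ge0$ is a round, and $x,y$ are tokens. So the $\Rank$ addresses come first. Then, for each rank in turn, $\Set$ and $\Pair$ addresses alternate round by round, and the $\Done$ addresses come last.

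The content of a message to a $\Rank$ address is a pair (rank, node), and these are ordered by \emph{decreasing} rank. Every other content is a token or a return address, and tokens are ordered before return addresses.

\subsection{The partitioning algorithm}

Algorithm~\ref{alg:main} is the complete procedure. In its first loop, each node learns its rank and leaves a return address with each of its children. The second loop carries out the rounds. A \emph{fresh} number is drawn by incrementing a global counter.

\begin{algorithm}[ht]
\caption{Bisimulation partitioning}\label{alg:main}
\begin{algorithmic}[1]
\FORALL{nodes $v$, in order}
  \STATE $r\gets 0$
  \FORALL{$(s,c)$ received at $\Rank(v)$, largest $s$ first}
    \STATE $r\gets\max(r,s+1)$
    \STATE send the return address $\Set(r,0,v)$ to $\Done(s,c)$ \label{ln:subscribe}
  \ENDFOR
  \STATE send $l(v)$ to $\Set(r,0,v)$ \label{ln:label}
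  \STATE send $(r,v)$ to $\Rank(p)$ for each parent $p$ of $v$ \label{ln:rank}
\ENDFOR
\WHILE{the queue is not empty}
  \STATE open the smallest address $A$
  \IF{$A=\Set(r,i,v)$, with distinct tokens $x_1<\dots<x_k$}
    \STATE $R\gets\Done(r,v)$ if $k\le2$, and $R\gets\Set(r,i+1,v)$ otherwise
    \STATE send the return address $R$ to $\Pair(r,i,x_j,x_{\min(j+1,k)})$ for each odd $j\le k$ \label{ln:ask}
  \ELSIF{$A=\Pair(r,i,x,y)$}
    \STATE draw one fresh number $z$, and send $z$ to each return address received \label{ln:answer}
  \ELSIF{$A=\Done(r,v)$, with token $z$}
    \STATE output $(v,z)$, and send $z$ to each return address received \label{ln:forward}
  \ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $G=\langle N,E,l\rangle$ be a labeled DAG whose nodes are numbered in reverse topological order. The bisimilarity classes of $G$ can be computed deterministically in $O(\Sort(|N|+|E|))$ IOs in the worst case.
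\end{theorem}

\begin{proof}
We first check that Algorithm~\ref{alg:main} follows the outline. By induction on $v$, the address $\Rank(v)$ receives $(\rank(c),c)$ for each child $c$. The largest rank is read first, so $r=\rank(v)$ whenever lines \ref{ln:subscribe}--\ref{ln:rank} are executed. Every message goes to a larger address: in line~\ref{ln:rank} because parents have larger numbers, in line~\ref{ln:forward} because they have larger ranks, and elsewhere by the form of the addresses.

Let $v$ have rank $r$, and assume by induction on rank that each child $c$ outputs one pair $(c,\name(c))$. By lines \ref{ln:subscribe}, \ref{ln:label} and~\ref{ln:forward}, the tokens received at $\Set(r,0,v)$ form the set $S_0(v)$ of~\eqref{eq:S0}. Let $S_{i+1}(v)$ be the set of numbers returned for the pairs of $S_i(v)$. If $|S_i(v)|\ge3$, these numbers are the tokens received at $\Set(r,i+1,v)$, and
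\begin{equation}\label{eq:shrink}
|S_{i+1}(v)|=\bigl\lceil |S_i(v)|/2\bigr\rceil\le\tfrac23\,|S_i(v)|.
\end{equation}
So some round has just one pair. Its number is the only token sent to $\Done(r,v)$, where it is output as $\name(v)$.

\medskip\noindent\emph{Correctness.} Every number is drawn at a single address $\Pair(r,i,x,y)$, and so it determines $r$, $i$, $x$ and $y$. We deduce that
\begin{equation}\label{eq:key}
\name(u)=\name(v)\iff S_0(u)=S_0(v).
\end{equation}
The set $S_{i+1}(v)$ determines $S_i(v)$, which is the union of the pairs $\{x,y\}$ that its numbers stand for. Also, $\name(v)$ determines the last round $i$ of $v$, for which $S_{i+1}(v)=\{\name(v)\}$. Working backwards, $\name(v)$ determines $S_0(v)$. Conversely, let $S_0(u)=S_0(v)$. The name of a child determines its rank, so $\rank(u)=\rank(v)$. Then in every round $u$ and $v$ write to the same $\Pair$ addresses and receive the same numbers, so they end with the same name. This proves~\eqref{eq:key}.

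Now $u\approx v$ if and only if $\name(u)=\name(v)$, by induction on the larger of the two ranks. Indeed, if this holds for the children, then Definition~\ref{def:bisim} says exactly that $S_0(u)=S_0(v)$, and \eqref{eq:key} applies. To list the classes one after another, pass the output through the queue once more, ordered by name.

\medskip\noindent\emph{Efficiency.} By~\eqref{eq:shrink}, a node $v$ sends at most
\[
\sum_{i\ge0}\bigl(\tfrac23\bigr)^i\,|S_0(v)|\le 3\,\bigl(1+|\children(v)|\bigr)
\]
messages in line~\ref{ln:ask}, and each is answered once in line~\ref{ln:answer}. Line~\ref{ln:label} sends one message per node. Lines \ref{ln:subscribe}, \ref{ln:rank} and~\ref{ln:forward} each send one per edge. The total is at most $7|N|+9|E|$. In particular, all ranks, rounds and fresh numbers are $O(|N|+|E|)$, so every message occupies $O(1)$ units.

The messages at an address are handled as they are extracted, using $O(1)$ units of memory. At a $\Set$ address, repeated tokens are adjacent, and reading ahead to the third distinct token decides whether $k\le2$. At a $\Done$ address, the token precedes the return addresses. The algorithm therefore consists of one scan of each input file, sequential output, and $O(|N|+|E|)$ queue operations. By Fact~\ref{fact:pq} it takes $O(\Sort(|N|+|E|))$ IOs.
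\end{proof}

\section{Concluding Remarks}\label{sec:end}

We have shown that a priority queue is all that bisimulation partitioning of an ordered DAG requires. The proof never asks whether the nodes of a rank, or the neighbors of a node, fit in a block or in main memory.

Two consequences come with no further work. First, Algorithm~\ref{alg:main} mentions neither $M$ nor $B$. The funnel heap of Brodal and Fagerberg~\cite{BF} achieves the bound of Fact~\ref{fact:pq} without knowing these parameters, provided $M\ge B^2$. Under that assumption Theorem~\ref{thm:main} therefore holds cache-obliviously. Second, labels may be nonempty strings of any length. For a label $a_1\cdots a_t$, let line~\ref{ln:label} send the $t$ label tokens $(1,a_1),\dots,(t,a_t)$. The same proof gives $O(\Sort(L+|E|))$ IOs, where $L$ is the total length of the labels.

\paragraph*{Future work.} The topological numbering is used only to compute ranks. It would be interesting to know whether the bound can be attained without it. We have not implemented the algorithm, and it remains to compare its constant factors with those of the tuned implementation in~\cite{HFH}.

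\end{document}
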